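\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{{\varepsilon}}
\def\conv{{\rm conv}}
\def\vol{{\rm vol}}
\def\1{{\mathbf 1}}

\begin{document}

\title{The sharp outer integral ratio of a log-concave function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, the best constant $C_n$ such that the L\"owner function of an
integrable log-concave function $f$ on $\R^n$ satisfies $\int L(f)\le C_n\int f$. The only extremal
functions are the multiples of characteristic functions of simplices. Among even functions,
cross-polytopes take the place of simplices. We also find the best constant for the L\"owner
$s$-functions with $s\ge1$. There the extremal functions are not characteristic functions, but
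exponentials on simplicial cones.
\end{abstract}

\section{Introduction}

A basic way to study a convex body is to compare it with an ellipsoid. The two classical choices,
both going back to \cite{John}, are the largest ellipsoid inside the body and the smallest one
around it, the John and the L\"owner ellipsoid. Their usefulness depends on how much volume is lost
in the comparison, and the worst case is known for both. Ball \cite{Ball} used the Brascamp--Lieb
inequality to show that simplices have the largest volume ratio. Barthe \cite{Barthe} proved a
reverse Brascamp--Lieb inequality and deduced that they also have the largest outer volume ratio.
For symmetric bodies the extremal cases are the cube and the cross-polytope, respectively. Direct
proofs, with all equality cases, were given by Lutwak, Yang and Zhang \cite{LYZ04,LYZ07}.

Both ellipsoids have counterparts for log-concave functions. Alonso-Guti\'errez, Gonz\'alez Merino,
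Jim\'enez and Villa \cite{AGJV} defined the John function and found the functions with the largest
integral ratio. This is the functional form of Ball's theorem. The L\"owner function is due to Li,
Sch\"utt and Werner \cite{LSW}. Their main theorem says that among the functions
$e^{-\|Ax\|_2+t}$ above $f$, with $A$ an invertible affine map and $t\in\R$, exactly one has the
smallest integral. It is denoted by $L(f)$. The theorem does not say how large this integral can be.
It is also shown in \cite{LSW} that the John and L\"owner functions are in general not dual to each
other.

Ivanov and Tsiutsiurupa \cite{IT} extended existence and uniqueness to other radial profiles. These
include the L\"owner $s$-functions $L_s(f)$, $s\ge0$, where $L_0(f)=L(f)$, which are modeled on the
John $s$-functions of Ivanov and Nasz\'odi \cite{IN22}. Contact point conditions were obtained in
\cite{IN23}, and polynomial versions were studied in \cite{AGV}. The closest earlier result to ours,
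and the best estimate we know of, is \cite[Theorem 1.5]{IT}: there are constants $\Theta_s$ such that
\[
\int_{\R^n}L_s(f)\,dx\le(\Theta_s\sqrt n)^n\int_{\R^n}f\,dx .
\]
The order $\sqrt n$ is correct, so this determines the largest possible ratio of the two integrals up
to a factor exponential in $n$.

We determine this ratio exactly for $L(f)$, and so obtain the functional form of Barthe's theorem. Put
\begin{equation}\label{constants}
\alpha_n=\frac{n^{n/2}(n+1)^{(n+1)/2}}{e^n\,n!},\qquad \beta_n=\frac{(2n)^n}{e^n\,n!}.
\end{equation}

\medskip\noindent
{\bf Theorem.} {\em Let $f$ be a log-concave function on $\R^n$ with $0<\int f<\infty$. Then
\[
\int_{\R^n}L(f)\,dx\le\frac{n!\,\vol_n(B_2^n)}{\alpha_n}\int_{\R^n}f\,dx ,
\]
with equality if and only if $f$ is, almost everywhere, a multiple of the characteristic function of
a simplex. If $f$ is even, then $\alpha_n$ can be replaced by $\beta_n$, and equality holds exactly
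for the multiples of characteristic functions of cross-polytopes.}

\medskip
Applied to characteristic functions, this is Barthe's theorem. We also show that for $s\ge1$ the best
constant for $L_s(f)$ is attained by $e^{-(x_1+\dots+x_n)}\1_{[0,\infty)^n}$ and, up to affine maps
and multiples, by no other function. For $0<s<1$, and for every other profile of linear growth, we
find the best constant up to a factor $\sqrt{2\pi/e}<1.53$. We do not know its exact value for
$0<s<1$.

Following Ball and Barthe, we pass to $\R^{n+1}$ and transport Gaussian measure along a decomposition
of the identity. Their method estimates an integral over all of $\R^{n+1}$. For a convex body this is
enough, by homogeneity. For a function, $\int f$ is the integral over a single hyperplane, and the
contact points lie at different heights. The new ingredient is Lemma \ref{section}, a lower bound for
the largest such hyperplane integral that is a sum of one term for each contact point. It reduces the
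theorem to an inequality in one variable, Lemma \ref{onevariable}.

Section 2 collects notation and the known tools. Section 3 contains the proof of the theorem. In
Section 4 we treat other profiles.

\section{Notation and preliminaries}

We write $\|\cdot\|_2$ for the Euclidean norm and $B_2^n$ for its unit ball. The set of invertible
affine maps $Ax=Tx+a$ of $\R^n$ is $\mathcal A$, and $\det A=\det T$. A cross-polytope is an
invertible linear image of $\conv\{\pm e_1,\dots,\pm e_n\}$. If a convex body $K$ contains the origin,
possibly on its boundary, its gauge is $\|x\|_K=\inf\{\lambda>0:x\in\lambda K\}\in[0,\infty]$. We have
$\int_{\R^n}e^{-\|x\|_K}dx=n!\,\vol_n(K)$, and in particular
\begin{equation}\label{integral}
\int_{\R^n}e^{-\|Ax\|_2+t}\,dx=n!\,\vol_n(B_2^n)\,\frac{e^t}{|\det A|}.
\end{equation}

Let $\alpha_0=1$. By the concavity of the logarithm,
\[
\log\frac{\alpha_n}{\alpha_{n-1}}=\frac12\int_{n-1}^{n+1}\log x\,dx-\log n<0 .
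\]
Together with Stirling's formula and $n^n<e^nn!$ this gives, for $n\geq1$,
\begin{equation}\label{sizes}
\sqrt{e/(2\pi)}<\alpha_n<1,\qquad \beta_n<2^n .
\end{equation}

\subsection{Log-concave functions}

Throughout, $f=e^{-\psi}$, where $\psi:\R^n\to\R\cup\{\infty\}$ is convex and $0<\int f<\infty$.
Replacing $\psi$ by its closure changes $f$ on a null set and does not change its continuous
majorants. So we assume that $\psi$ is lower semicontinuous. Then $\psi$ attains its minimum, and
$\psi(x)\ge c\|x\|_2-C$ for some $c,C>0$.

The {\em homogenization} $\Psi$ of $\psi$ is the lower semicontinuous sublinear function on
$\R^n\times\R$ that equals $z\psi(x/z)$ for $z>0$ and $\infty$ for $z<0$. For $z=0$ it is the
recession function of $\psi$, see \cite[Section 8]{Rock}. We put
\[
H_f(z)=\int_{\R^n}e^{-\Psi(x,z)}\,dx=z^n\int_{\R^n}f^z\,dx\quad(z>0),
\]
and $H_f(z)=0$ for $z\le0$. If $\min\psi>0$, then $\Psi(x,z)\ge c(z+\|x\|_2)$ for some $c>0$. In this
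case $H_f(z)\to0$ as $z\to\infty$, and $\Psi$ is the gauge of the convex body
\[
K_f=\{(x,z):\Psi(x,z)\le1\}\subset\R^{n+1}.
\]

Let
\[
t_f=n+\frac{\int f\log f\,dx}{\int f\,dx}.
\]
This number does not change when $f$ is composed with a map in $\mathcal A$. We call $f$
{\em normalized} if $t_f=0$. The function $e^{-t_f}f$ is always normalized. The following fact is
essentially known, compare \cite{FMW}.

\begin{fact}\label{normal}
Let $f$ be normalized. Then $\sup_zH_f(z)=\int f\,dx$ and $\min\psi\ge0$. If $\psi(x_0)=0$, then
$x\mapsto\psi(x_0+x)$ is the gauge of a convex body containing the origin.
\end{fact}

\begin{proof}
By Pr\'ekopa's theorem on marginals \cite{Prekopa}, $\log H_f$ is concave. Its derivative at $z=1$ is
$t_f=0$, so $H_f\le H_f(1)=\int f$. If $\min\psi<0$, then $\psi<-\delta$ on a set of positive measure
for some $\delta>0$, and $H_f$ is unbounded. Hence $\min\psi\ge0$.

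For the last claim let $x_0=0$. Then $z\psi(x/z)$ is nonincreasing in $z$, so $H_f$ is nondecreasing,
and therefore constant on $[1,\infty)$. Thus for each $z\ge1$ we have $z\psi(x/z)=\psi(x)$ for almost
all $x$. Both sides are lower semicontinuous convex functions with full-dimensional domain, so they
agree everywhere. Hence $\psi$ is the gauge of $\{\psi\le1\}$.
\end{proof}

\subsection{Decompositions of the identity}

Unit vectors $v_1,\dots,v_\ell\in\R^d$ with weights $c_j>0$ form an {\em isotropic system} if
$\sum c_j\,v_j\otimes v_j=\mathrm{Id}$. In this case $\sum c_j=d$. We use two known results, due to
Ball and Barthe. In the form given here they can be found in \cite{LYZ04,LYZ07}.

\begin{fact}\label{BB}
Let $(c_j,v_j)$ be an isotropic system and let $t_j>0$. Then
\[
\det\sum c_jt_j\,v_j\otimes v_j\ge\prod t_j^{c_j}.
\]
If equality holds, then $\prod_{j\in I}t_j$ has the same value for all $I$ such that
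$(v_j)_{j\in I}$ is a basis.
\end{fact}

\begin{fact}\label{bodies}
Let $(d_j,u_j)$ be an isotropic system in $\R^n$.

(i) If $\sum d_ju_j=0$, then $\vol_n(\conv\{u_j\})\ge(n+1)^{(n+1)/2}n^{-n/2}/n!$, with equality only
if $\conv\{u_j\}$ is a simplex.

(ii) $\vol_n(\conv\{\pm u_j\})\ge2^n/n!$, with equality only if $\conv\{\pm u_j\}$ is a
cross-polytope.
\end{fact}

Let $\gamma$ be the standard Gaussian density on $\R$. Let $\theta_1$ and $\theta_2$ be the increasing
maps that transport $\gamma$ to $e^{-x}\1_{(0,\infty)}$ and to $\frac12e^{-|x|}$, respectively. They
are continuously differentiable, and
\[
\theta_\nu'=\nu\,\gamma\,e^{|\theta_\nu|},\qquad \nu=1,2 .
\]
The function $\theta_1'(y)=\gamma(y)/\int_y^\infty\gamma$ is strictly increasing. The next two lemmas
are Barthe's transport argument \cite{Barthe}. We need the intermediate step, so we give the proofs.

\begin{lemma}\label{transport}
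Let $(c_j,v_j)$ be an isotropic system in $\R^d$, let $G$ be a standard Gaussian vector in $\R^d$, let
$\nu\in\{1,2\}$, and put $X_j=\theta_\nu(\langle G,v_j\rangle)$. Then for all $m_j>0$ and all Borel
functions $g\ge0$,
\[
\int_{\R^d}g\,dx\ge\nu^d\prod m_j^{c_j}\ \E\Big[g\Big(\sum c_jm_jX_jv_j\Big)\,e^{\sum c_j|X_j|}\Big].
\]
\end{lemma}

\begin{proof}
The map $Z(y)=\sum c_jm_j\theta_\nu(\langle y,v_j\rangle)v_j$ has a positive definite differential, so
it is injective and $\int g\,dx\ge\int g(Z(y))\det dZ(y)\,dy$. By Fact \ref{BB} and
$\sum c_j\langle y,v_j\rangle^2=\|y\|_2^2$,
\[
\det dZ(y)\ge\prod\big(m_j\theta_\nu'(\langle y,v_j\rangle)\big)^{c_j}
=\nu^d\prod m_j^{c_j}\ \frac{e^{-\|y\|_2^2/2}}{(2\pi)^{d/2}}\
e^{\sum c_j|\theta_\nu(\langle y,v_j\rangle)|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{gauge}
Let $K\subset\R^d$ be a convex body with $0\in K$. There is $B\in GL(d)$ such that
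$\|Bx\|_2\le\|x\|_K$ for all $x$ and
\[
|\det B|^{-1}\le\int_{\R^d}e^{-\|x\|_K}\,dx .
\]
The inequality is strict unless $K$ is a simplex with a vertex at $0$. If $K=-K$, the right-hand side
can be multiplied by $2^{-d}$.
\end{lemma}

\begin{proof}
Let $B$ map the L\"owner ellipsoid of $\conv(K\cup-K)$ onto $B_2^d$. We may assume $B=\mathrm{Id}$.
John's theorem \cite{John} gives an isotropic system of distinct contact points $v_1,\dots,v_\ell$.
They lie in $K\cup-K$, and after changing signs and merging repeated points they lie in $K$. Apply
Lemma \ref{transport} with $m_j=1$ and $g=e^{-\|\cdot\|_K}$, taking $\nu=1$ in general and $\nu=2$ if
$K=-K$. Since $\|\sum c_jX_jv_j\|_K\le\sum c_j|X_j|$, we get $\int g\ge\nu^d$.

Suppose $\int g=1$. Then equality holds in Fact \ref{BB} for $t_j=\theta_1'(\langle y,v_j\rangle)$ and
every $y$. If $\ell>d$, there are two bases that differ only in that one contains $v_i$ and the other
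$v_j$, with $i\ne j$. Then $\theta_1'(\langle y,v_i\rangle)=\theta_1'(\langle y,v_j\rangle)$ for all
$y$, so $v_i=v_j$, a contradiction. Hence $\ell=d$ and the $v_j$ are orthonormal. Now $K$ contains
$\conv\{0,v_1,\dots,v_d\}$ and has the same volume, so the two are equal.
\end{proof}

\section{The integral of the L\"owner function}

\subsection{The sharp inequality}

We prove the theorem of the introduction in a slightly stronger form, in which the height of the
majorant is prescribed.

\begin{theorem}\label{main}
Let $f$ be a log-concave function on $\R^n$ with $0<\int f<\infty$. There is $A\in\mathcal A$ such that
\begin{equation}\label{strong}
f(x)\le e^{-\|Ax\|_2+t_f}\ \text{ for all }x,\qquad
\frac{e^{t_f}}{|\det A|}\le\frac1{\alpha_n}\int_{\R^n}f\,dx .
\end{equation}
Consequently
\begin{equation}\label{ratio}
\int_{\R^n}L(f)\,dx\le\frac{n!\,\vol_n(B_2^n)}{\alpha_n}\int_{\R^n}f\,dx .
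\end{equation}
Equality holds in (\ref{ratio}) if and only if $f=c\1_K$ almost everywhere, with $c>0$ and $K$ a
simplex. For even $f$ the same statements hold with $\beta_n$ in place of $\alpha_n$ and with $K$ a
cross-polytope.
\end{theorem}

\noindent{\bf Examples.}

\noindent
1. Let $K$ be a convex body with L\"owner ellipsoid $L(K)$. The condition
$\1_K\le e^{-\|Ax\|_2+t}$ says that $K$ lies in the ellipsoid $\{\|Ax\|_2\le t\}$. As $e^tt^{-n}$ is
smallest at $t=n$, we get from (\ref{integral}), as in \cite{LSW},
\[
\int_{\R^n}L(\1_K)\,dx=\frac{e^n\,n!}{n^n}\,\vol_n(L(K)).
\]
The regular simplex and the regular cross-polytope inscribed in $B_2^n$ have $B_2^n$ as their L\"owner
ellipsoid, and their volumes are the bounds in Fact \ref{bodies}. By affine invariance, simplices and
cross-polytopes give equality in the two cases of (\ref{ratio}).

\smallskip\noindent
2. Let
\[
f_0(x)=e^{-(x_1+\dots+x_n)}\1_{[0,\infty)^n}(x),
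\]
so that $\int f_0=1$. Suppose $f_0\le e^{-\|Tx+a\|_2+t}$. Taking $x=0$ gives $t\ge0$. Taking $x=re_i$
with $r\to\infty$ gives $\|Te_i\|_2\le1$, so $|\det T|\le1$. Hence $L(f_0)=e^{-\|x\|_2}$ and
$\int L(f_0)=n!\,\vol_n(B_2^n)$. By (\ref{sizes}), $f_0$ misses equality in (\ref{ratio}) by a factor
less than $1.53$, in all dimensions.

\subsection{A reduction argument}

If $\min\psi>0$, the condition $f(x)\le e^{-\|Tx+a\|_2}$ says that $K_f$ lies in the elliptic cylinder
$\{(x,z):\|Tx+za\|_2\le1\}$. A similar reformulation, with fixed center, is used in \cite{AGV}. John's
variational argument then gives contact points. Those with $z=0$ correspond to contact at infinity,
which also occurs in \cite{IT}. See \cite{IN23} for general conditions of this type.

\begin{lemma}\label{position}
Suppose $\min\psi>0$. After composing $f$ with a map in $\mathcal A$, which is linear if $f$ is even,
the following holds. We have $\psi(x)\ge\|x\|_2$ for all $x$, and there are an isotropic system
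$(d_j,u_j)$ in $\R^n$ and numbers $z_j\ge0$ such that
\begin{equation}\label{contact}
\Psi(u_j,z_j)\le1\ \text{ for all }j,\qquad\sum d_jz_ju_j=0 .
\end{equation}
\end{lemma}

\begin{proof}
Call a pair $(T,a)$ admissible if $\|Tx+za\|_2\le1$ on $K_f$. The admissible pairs form a compact
convex neighborhood of $(0,0)$. Choose one for which $|\det T|$ is maximal. If $f$ is even, then
$(T,-a)$ is admissible too, so we can take $a=0$. After the change of variables $x\mapsto Tx+a$ the
maximizer is $(\mathrm{Id},0)$. In particular $\|x\|_2\le\Psi(x,1)=\psi(x)$.

The set $C=\{(u,z)\in K_f:\|u\|_2=1\}$ is compact and nonempty. It suffices to show that
$(\mathrm{Id}/n,0)$ lies in the convex hull of $\{(u\otimes u,zu):(u,z)\in C\}$. If it does not, there
are a matrix $R$ and a vector $w$ with $\langle Ru+zw,u\rangle<\mathrm{tr}(R)/n$ on $C$. Subtracting a
multiple of the identity from $R$, we may assume $\mathrm{tr}\,R=0$. For some $\delta>0$ we then have
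$\langle Rx+zw,x\rangle\le-2\delta$ in a neighborhood of $C$. On the rest of $K_f$, $\|x\|_2$ is
bounded away from $1$. So for small $\eps>0$,
\[
\|x+\eps(Rx+zw)\|_2\le1-\delta\eps\quad\text{on }K_f .
\]
Thus $(1-\delta\eps)^{-1}(\mathrm{Id}+\eps R,\eps w)$ is admissible. Since
$\det(\mathrm{Id}+\eps R)=1+O(\eps^2)$, this contradicts maximality.
\end{proof}

In view of Fact \ref{normal}, what remains is a lower bound for the maximum of $H_f$.

\begin{proposition}\label{slice}
Suppose $\min\psi>0$. Let $(d_j,u_j)$ be an isotropic system in $\R^n$ and let $z_j\ge0$ satisfy
(\ref{contact}). Then $\sup H_f\ge\alpha_n$. If $f$ is even, then $\sup H_f\ge\beta_n$. Each
inequality is strict unless all $z_j$ are equal and positive.
\end{proposition}

\subsection{Proof of Proposition \ref{slice}}

We use the probability density
\[
W(\lambda)=\frac1{n!}\,e^{(n+1)\lambda-e^\lambda},\qquad\lambda\in\R,
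\]
which is the density of the logarithm of a Gamma variable with shape $n+1$. We write
$\E_Wg=\int gW\,d\lambda$. For $\tau\ge0$ put
\[
W_\tau(\lambda)=\int_0^\infty e^{-y}\,W(\lambda+\tau y)\,dy,\qquad D(\tau)=\E_W\log\frac W{W_\tau}.
\]
Each $W_\tau$ is a smooth positive probability density that tends to $0$ at $\pm\infty$. So $D(\tau)$
is a relative entropy, and $D(\tau)\ge0=D(0)$. Integration by parts gives
\begin{equation}\label{ode}
\tau W_\tau'=W_\tau-W .
\end{equation}
A direct computation gives $W_{1/n}=ne^{-\lambda}W$. Since $\E_We^\lambda=n+1$, it follows that
\begin{equation}\label{value}
1+\E_W\log W-(n+1)D(1/n)=\log\frac{n^{n+1}}{e^n\,n!}.
\end{equation}

\begin{lemma}\label{onevariable}
For every $\tau\ge0$ the function $\log(W/W_\tau)$ is integrable with respect to $W$. Moreover:

(i) $D$ is strictly increasing on $[0,\infty)$.

(ii) The function $\Phi(\tau)=\frac12\log(1+n\tau^2)-D(\tau)$ attains its minimum over $[0,\infty)$ at
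$\tau=1/n$ and nowhere else.
\end{lemma}

\begin{proof}
Fix $r>0$ and put $Q(\lambda)=\int_\lambda^\infty e^{-rt}W(t)\,dt$ and $q=-Q'/Q$. Then
$W/W_{1/r}=q/r$ and
\begin{equation}\label{q}
\frac1{q(\lambda)}=\int_0^\infty\exp\big((n+1-r)y-e^\lambda(e^y-1)\big)\,dy .
\end{equation}
This shows that $\xi=q'/q$ is positive. Let $Y_\lambda$ be a positive random variable whose density is
proportional to the integrand in (\ref{q}). Equivalently,
\begin{equation}\label{tail}
\mathbb P(Y_\lambda>y)=\frac{Q(\lambda+y)}{Q(\lambda)}=\exp\Big(-\int_0^yq(\lambda+t)\,dt\Big).
\end{equation}
Define
\[
k(\lambda)=\E\,Y_\lambda,\qquad p(\lambda)=\E\,(1-e^{-Y_\lambda}).
\]
Both functions are positive and $p<1$. Both are decreasing, by (\ref{tail}) and because $q$ increases.

\smallskip
{\em Step 1: identities.} We have $kQ=\int_\lambda^\infty Q(t)\,dt$,
$pQ=e^\lambda\int_\lambda^\infty e^{-t}Q(t)\,dt$ and $qQ=e^{-r\lambda}W$. Differentiating gives
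\begin{equation}\label{derivs}
k'=qk-1,\qquad p'=(q+1)p-1,\qquad q+\frac{W'}W=r+\xi .
\end{equation}
Integrating the $y$-derivative of $\exp((n-r)y-e^\lambda(e^y-1))$ over $(0,\infty)$ gives
$q=e^\lambda+(r-n)(1-p)$. As $W'/W=n+1-e^\lambda$, the last identity in (\ref{derivs}) becomes
\begin{equation}\label{xi}
\xi=1-(r-n)p .
\end{equation}
In particular $0<\xi\le n+1$. Also $-1<k'\le0$, so $k(\lambda)\le k(0)+|\lambda|$, and $k(0)$ depends
continuously on $r$.

By (\ref{q}), $\partial_r\log q=k$, and for $r=n$ we have $\log q=\lambda$. With the bound on $k$,
this proves the integrability claim and shows that
\begin{equation}\label{Dprime}
\frac d{dr}D(1/r)=\E_Wk-\frac1r .
\end{equation}
From (\ref{derivs}) we get
\[
(kW)'=\big((r+\xi)k-1\big)W,\qquad(kpW)'=\big(k'p+(r+\xi+1)kp-k\big)W .
\]
By the bounds above both derivatives are integrable, and $kW$ and $kpW$ vanish at $\pm\infty$. Hence
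\begin{equation}\label{ibp}
r\,\E_Wk+\E_W[\xi k]=1,\qquad\E_W[k(1-rp)]=\E_W\big[p\,(k'+(1+\xi)k)\big].
\end{equation}
The first identity gives $\E_Wk<1/r$. By (\ref{Dprime}), $D$ is strictly increasing on $(0,\infty)$.
As $D\ge0=D(0)$, this proves (i).

\smallskip
{\em Step 2: a pointwise inequality.} We claim that
\begin{equation}\label{pointwise}
k'+(1+\xi)k>0 .
\end{equation}
This is similar in spirit to Sampford's inequality for Mills' ratio \cite{Sampford}. Fix $\lambda$ and
let $\bar\xi=\max\{1,\xi(\lambda)\}$. By (\ref{xi}), $\xi\le1$ if $r\ge n$, and $\xi$ is decreasing if
$r<n$. In both cases $\xi\le\bar\xi$ on $[\lambda,\infty)$, so
$q(\lambda+y)\le q(\lambda)e^{\bar\xi y}$ for $y\ge0$. By (\ref{tail}) the density of $Y_\lambda$ is
$q(\lambda+y)\,\mathbb P(Y_\lambda>y)$. Therefore
\[
q(\lambda)k(\lambda)=\E\,\frac{q(\lambda)}{q(\lambda+Y_\lambda)}\ge\E\,e^{-\bar\xi Y_\lambda}
\ge1-\bar\xi\,k(\lambda).
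\]
Thus $k'(\lambda)\ge-\bar\xi k(\lambda)$. Since $\bar\xi<1+\xi(\lambda)$, the claim follows.

\smallskip
{\em Step 3: proof of (ii).} By (\ref{Dprime}), (\ref{ibp}) and (\ref{xi}),
\begin{align*}
(n+r^2)\,\frac d{dr}\Phi(1/r)&=r-(n+r^2)\,\E_Wk=\E_W[k(r\xi-n)]\\
&=(r-n)\,\E_W[k(1-rp)]=(r-n)\,\E_W\big[p\,(k'+(1+\xi)k)\big].
\end{align*}
The last expectation is positive by (\ref{pointwise}). So $\Phi$ is strictly decreasing on $(0,1/n]$
and strictly increasing on $[1/n,\infty)$. Finally, $D\ge0$ gives
$\Phi(1/n)<\lim_{\tau\to0}\Phi(\tau)\le0=\Phi(0)$.
\end{proof}

The next lemma is the main step. The random variables in it are far from independent in our
application, and the lemma assumes nothing about their joint law. The idea is to move the parameters
$m_j$ and the interval $J$ along a curve chosen so that, for every outcome, the random sum crosses $J$.

\begin{lemma}\label{section}
Let $E_1,\dots,E_\ell$ be real random variables on one probability space, and let $c_j>0$, $z_j\ge0$
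and $M>0$. Suppose that for all $m_1,\dots,m_\ell>0$ and all bounded intervals $J$,
\begin{equation}\label{hyp}
\prod m_j^{c_j}\ \E\Big[\1_J\Big(\sum c_jz_jm_jE_j\Big)\,e^{\sum c_j(1-m_j)E_j}\Big]\le M\,|J| .
\end{equation}
Then
\[
\log M\ge1+\E_W\log W-\sum c_jD(z_j).
\]
\end{lemma}

\begin{proof}
Put $m_j(\lambda)=W_{z_j}(\lambda)/W(\lambda)$ and
\[
\phi=\log W+\sum c_j\log m_j,\qquad\bar\phi=\E_W\phi=\E_W\log W-\sum c_jD(z_j).
\]
Fix $\eps>0$ and consider the random function
\[
F(\lambda)=\int_{-\infty}^\lambda(\phi-\bar\phi+\eps)\,W\,dt-W(\lambda)\sum c_jz_jm_j(\lambda)E_j .
\]
For every outcome, $F$ is continuously differentiable. Since $Wm_j=W_{z_j}$ vanishes at $\pm\infty$,
$F$ tends to $0$ at $-\infty$ and to $\eps$ at $+\infty$. Hence
\begin{equation}\label{cross}
\eps\le\int_\R\1_{(0,\eps)}(F(\lambda))\,\max\{F'(\lambda),0\}\,d\lambda .
\end{equation}
By (\ref{ode}),
\[
F'=W\Big(\phi-\bar\phi+\eps+\sum c_j(1-m_j)E_j\Big).
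\]
The inequality $\max\{x,0\}\le e^{x-1}$ and the definition of $\phi$ now give
\[
\max\{F',0\}\le e^{\eps-1-\bar\phi}\,W^2\prod m_j^{c_j}\ e^{\sum c_j(1-m_j)E_j}.
\]
For fixed $\lambda$, the condition $0<F(\lambda)<\eps$ says that $\sum c_jz_jm_j(\lambda)E_j$ lies in
a nonrandom interval of length $\eps/W(\lambda)$. Take expectations in (\ref{cross}) and use Tonelli's
theorem and (\ref{hyp}). This gives
\[
\eps\le e^{\eps-1-\bar\phi}\int_\R W(\lambda)^2\,\frac{M\eps}{W(\lambda)}\,d\lambda
=M\eps\,e^{\eps-1-\bar\phi}.
\]
So $\log M\ge1+\bar\phi-\eps$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slice}]
Write $H=H_f$. For $\rho>0$, replacing $\psi$ by $\rho\psi(\cdot/\rho)$ replaces $\Psi(x,z)$ by
$\Psi(x,\rho z)$ and $z_j$ by $z_j/\rho$. It does not change $\sup H$. We use this freedom in Cases 2
and 3.

\smallskip
{\em Case 1: all $z_j$ are zero.} Lemma \ref{transport}, with $\nu=1$, $m_j=1$ and the system
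$(d_j,u_j)$, gives $\int e^{-\Psi(x,0)}dx\ge1$. Choose $x_0$ with $\psi(x_0)<\infty$. By sublinearity,
$\Psi(x+zx_0,z)\le\Psi(x,0)+z\psi(x_0)$, so $H(z)\ge e^{-z\psi(x_0)}$ for $z>0$. Hence
$\sup H\ge1>\alpha_n$.

\smallskip
{\em Case 2: some $z_j$ is positive.} We rescale so that $\sum d_jz_j^2=1/n$ and put
\[
\rho_j=\sqrt{1+nz_j^2},\qquad v_j=\frac{(u_j,\sqrt n\,z_j)}{\rho_j},\qquad c_j=d_j\rho_j^2 .
\]
By (\ref{contact}), $(c_j,v_j)$ is an isotropic system in $\R^{n+1}$. In particular $\sum c_j=n+1$. Let
$E_j=\theta_1(\langle G,v_j\rangle)>0$. Given $m_j>0$ and a bounded interval $J$, apply Lemma
\ref{transport} with $\nu=1$, with $m_j\rho_j$ in place of $m_j$, and with
\[
g(x,z)=\1_J(z/\sqrt n)\,e^{-\Psi(x,z/\sqrt n)}.
\]
On the one hand, $\int g=\sqrt n\int_JH\le\sqrt n\,|J|\sup H$. On the other hand, sublinearity and
(\ref{contact}) give
\[
g\Big(\sum c_jm_j\rho_jE_jv_j\Big)\ge\1_J\Big(\sum c_jz_jm_jE_j\Big)\,e^{-\sum c_jm_jE_j}.
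\]
So (\ref{hyp}) holds with $M=\sqrt n\,\prod\rho_j^{-c_j}\sup H$. By Lemma \ref{section}, Lemma
\ref{onevariable}(ii) and (\ref{value}),
\begin{align*}
\log\sup H&\ge1+\E_W\log W-\tfrac12\log n+\sum c_j\Phi(z_j)\\
&\ge1+\E_W\log W-\tfrac12\log n+(n+1)\,\Phi(1/n)\\
&=\log\frac{n^{n+1}}{e^n\,n!}-\frac12\log n+\frac{n+1}2\log\frac{n+1}n=\log\alpha_n .
\end{align*}
The second inequality is strict unless $z_j=1/n$ for all $j$. Cases 1 and 2 prove the claims about
$\alpha_n$.

\smallskip
{\em Case 3: $f$ is even.} Now $\psi(0)=\min\psi>0$, and we rescale so that $\psi(0)=n$. Then
$1\ge\Psi(u_j,z_j)\ge nz_j$, so $z_j\le1/n$. We add an index $0$ with $u_0=0$, $z_0=1/n$ and $c_0=1$,
and put $c_j=d_j$ for $j\ge1$. Then $\Psi(\pm u_j,z_j)\le1$ for all $j\ge0$, and
$\sum_{j\ge0}c_j=n+1$.

For $j\ge1$ let $X_j=\theta_2(\langle G,u_j\rangle)$ and $E_j=|X_j|$. Let $E_0$ be a standard
exponential variable independent of $G$. Given $m_j>0$ and $J$, put
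$g(x)=\int_Je^{-\Psi(x,z)}dz$, so that $\int g\le|J|\sup H$. To bound $g$ from below at
$x=\sum_{j\ge1}c_jm_jX_ju_j$, substitute $z=\sum_{j\ge1}c_jz_jm_jE_j+z_0m_0y$ and keep only $y>0$. By
sublinearity $\Psi(x,z)\le\sum_{j\ge1}c_jm_jE_j+m_0y$. Hence
\[
g(x)\ge\frac{m_0}n\ \E\Big[\1_J\Big(\sum_{j\ge0}c_jz_jm_jE_j\Big)\,
e^{E_0-\sum_{j\ge0}c_jm_jE_j}\ \Big|\ G\Big].
\]
Lemma \ref{transport} with $\nu=2$ now shows that (\ref{hyp}) holds for the indices $j\ge0$, with
$M=n\,2^{-n}\sup H$. By Lemma \ref{section}, Lemma \ref{onevariable}(i) and (\ref{value}),
\begin{align*}
\log\sup H&\ge\log\frac{2^n}n+1+\E_W\log W-\sum_{j\ge0}c_jD(z_j)\\
&\ge\log\frac{2^n}n+1+\E_W\log W-(n+1)D(1/n)=\log\beta_n .
\end{align*}
Again the second inequality is strict unless $z_j=1/n$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By (\ref{integral}), (\ref{strong}) implies (\ref{ratio}). Example 1 shows that the stated functions
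give equality. All assertions are unchanged if we multiply $f$ by a positive constant or compose it
with a map in $\mathcal A$, which in the even case must be linear. So let $f$ be normalized. By Fact
\ref{normal}, $\min\psi\ge0$.

Suppose first that $\min\psi=0$. After a translation $\psi$ is the gauge of a convex body, and no
translation is needed if $f$ is even. Lemma \ref{gauge} gives $B$ with $f\le e^{-\|Bx\|_2}$ and
$|\det B|^{-1}\le\int f$. For even $f$ it gives $|\det B|^{-1}\le2^{-n}\int f$. By (\ref{sizes}),
(\ref{strong}) and (\ref{ratio}) hold with strict inequality for the integrals.

Suppose now that $\min\psi>0$, and put $f$ in the position of Lemma \ref{position}. Then
$f\le e^{-\|x\|_2}$. By Fact \ref{normal} and Proposition \ref{slice},
\[
\int_{\R^n}f\,dx=\sup H_f\ge\alpha_n ,
\]
and $\int f\ge\beta_n$ if $f$ is even. This is (\ref{strong}) with $A=\mathrm{Id}$.

Assume that equality holds in (\ref{ratio}). Since $\int L(f)\le n!\,\vol_n(B_2^n)$, this forces
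$\int f=\alpha_n$. By Proposition \ref{slice} there is $r>0$ with $z_j=1/r$ for all $j$. Now
(\ref{contact}) says that $\sum d_ju_j=0$ and $\psi(ru_j)\le r$. So $f\ge e^{-r}\1_{rP}$, where
$P=\conv\{u_j\}$. By Fact \ref{bodies}(i),
\[
\alpha_n=\sup H_f\ge H_f(n/r)=\Big(\frac nr\Big)^n\int_{\R^n}f^{n/r}\,dx
\ge\frac{n^n}{e^n}\,\vol_n(P)\ge\alpha_n .
\]
Equality holds throughout. Hence $P$ is a simplex and $f=e^{-r}\1_{rP}$ almost everywhere. In the even
case the same argument applies with $\beta_n$, $P=\conv\{\pm u_j\}$ and Fact \ref{bodies}(ii). \qed

\section{Other ellipsoidal functions}

\subsection{The L\"owner $s$-functions of Ivanov and Tsiutsiurupa}

By a {\em profile} we mean a convex function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ and
$\varphi(r)/r\to1$ as $r\to\infty$. Up to rescaling and adding a constant, these are the admissible
functions of linear growth of \cite{IT}. Every profile satisfies $\varphi(r)\le r$. Put
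\[
I_\varphi(f)=\inf\Big\{\int_{\R^n}e^{-\varphi(\|Ax\|_2)+t}\,dx:\ A\in\mathcal A,\ t\in\R,\
f\le e^{-\varphi(\|A\,\cdot\,\|_2)+t}\Big\},
\]
\[
V_\varphi=\int_{\R^n}e^{-\varphi(\|x\|_2)}\,dx,\qquad
C_\varphi=\sup_f\frac{I_\varphi(f)}{\int f\,dx}.
\]
The integral in the definition of $I_\varphi(f)$ equals $V_\varphi e^t/|\det A|$. For $s>0$, the
L\"owner $s$-function $L_s(f)$ is the unique minimizer for the profile
\[
\varphi_s(r)=\sup_{0\le u<1}\Big(ru+\frac s2\log(1-u^2)\Big).
\]
Evaluating the supremum gives the formula in \cite{IT}. Note that $\varphi_s\le\varphi_1$ for $s\ge1$.

\begin{theorem}\label{profiles}
Let $\varphi$ be a profile.

(i) We have $V_\varphi\le C_\varphi\le V_\varphi/\alpha_n<\sqrt{2\pi/e}\;V_\varphi$.

(ii) If $\varphi\le\varphi_1$, in particular if $\varphi=\varphi_s$ with $s\ge1$, then
$C_\varphi=V_\varphi$. Moreover, $I_\varphi(f)=V_\varphi\int f\,dx$ if and only if $f=c\,f_0\circ A$
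almost everywhere, with $c>0$, $A\in\mathcal A$ and $f_0$ as in Example 2.
\end{theorem}

\subsection{Proof of Theorem \ref{profiles}}

(i) The upper bound follows from (\ref{strong}), $\varphi(r)\le r$ and (\ref{sizes}). The argument of
Example 2 uses only that $\varphi\ge0$ and $\varphi(r)/r\to1$. It shows that
$I_\varphi(f_0)=V_\varphi$, which gives the lower bound. It also gives the ``if'' part of (ii).

\smallskip\noindent
(ii) Let $f$ be normalized. Since $\psi+1\ge1$, its homogenization $\Psi(x,z)+z$ is the gauge of a
convex body $K'\subset\R^{n+1}$. By Lemma \ref{gauge} and Fact \ref{normal} there is $B\in GL(n+1)$
with $\|B(x,1)\|_2\le\psi(x)+1$ for all $x$ and
\begin{equation}\label{chain}
|\det B|^{-1}\le\int_{\R^{n+1}}e^{-\Psi(x,z)-z}\,dx\,dz=\int_0^\infty H_f(z)e^{-z}\,dz
\le\int_{\R^n}f\,dx .
\end{equation}
Composing $B$ with an orthogonal map, we may assume that $B(x,1)=(Ax,\sigma)$ with $A\in\mathcal A$ and
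$\sigma>0$. Then $|\det B|=\sigma|\det A|$.

Let $r\ge0$, $0\le u<1$ and $w=\sqrt{1-u^2}$. From $\log(\sigma w)\le\sigma w-1$ and the
Cauchy--Schwarz inequality,
\[
ru+\log w\le ru+\sigma w-1-\log\sigma\le\sqrt{r^2+\sigma^2}-1-\log\sigma .
\]
Taking the supremum over $u$, with $r=\|Ax\|_2$, we obtain
\[
\varphi(\|Ax\|_2)+\log\sigma\le\varphi_1(\|Ax\|_2)+\log\sigma\le\|B(x,1)\|_2-1\le\psi(x).
\]
So $A$ and $t=-\log\sigma$ are allowed in the definition of $I_\varphi(f)$. By (\ref{chain}),
\[
I_\varphi(f)\le\frac{V_\varphi}{\sigma|\det A|}=\frac{V_\varphi}{|\det B|}
\le V_\varphi\int_{\R^n}f\,dx .
\]

If equality holds here, it holds twice in (\ref{chain}). First, $H_f$ is constant on $(0,\infty)$.
Thus $\min\psi=0$, and by Fact \ref{normal} we may translate so that $\psi=\|\cdot\|_K$. Then $K'$ is
the pyramid $\conv\big((K\times\{0\})\cup\{e_{n+1}\}\big)$. Second, by Lemma \ref{gauge}, $K'$ is a
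simplex with a vertex at $0$. Hence so is $K$, which means that $f$ is $f_0$ composed with an
invertible linear map. \qed

\medskip\noindent
{\bf A counterexample for small $s$.} Part (ii) does not extend to all $s>0$. Let $K$ be a simplex and
$0<u<1$, and suppose that $\1_K\le e^{-\varphi_s(\|Ax\|_2)+t}$. By the definition of $\varphi_s$,
\[
\1_K(x)\le(1-u^2)^{-s/2}\,e^{-\|uAx\|_2+t}.
\]
Example 1 gives $e^t/|\det A|\ge u^n(1-u^2)^{s/2}\,\vol_n(K)/\alpha_n$. Therefore
\[
\frac{C_{\varphi_s}}{V_{\varphi_s}}\ge\frac1{\alpha_n}\,\sup_{0<u<1}u^n(1-u^2)^{s/2}.
\]
The right-hand side tends to $1/\alpha_n>1$ as $s\to0$. So $f_0$ is not extremal for small $s$, and
both bounds in Theorem \ref{profiles}(i) are sharp within the family $\varphi_s$. The exact value of
$C_{\varphi_s}$ for $0<s<1$ remains open.

\begin{thebibliography}{99}

\bibitem{AGJV}
D. Alonso-Guti\'errez, B. Gonz\'alez Merino, C. H. Jim\'enez and R. Villa.
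{\it John's ellipsoid and the integral ratio of a log-concave function}.
J. Geom. Anal. 28: 1182--1201, 2018.

\bibitem{AGV}
D. Alonso-Guti\'errez, B. Gonz\'alez Merino and R. Villa.
{\it Best approximation of functions by log-polynomials}.
J. Funct. Anal. 282: 109344, 2022.

\bibitem{Ball}
K. Ball.
{\it Volume ratios and a reverse isoperimetric inequality}.
J. London Math. Soc. (2) 44: 351--359, 1991.

\bibitem{Barthe}
F. Barthe.
{\it On a reverse form of the Brascamp--Lieb inequality}.
Invent. Math. 134: 335--361, 1998.

\bibitem{FMW}
M. Fradelizi, M. Madiman and L. Wang.
{\it Optimal concentration of information content for log-concave densities}.
In High Dimensional Probability VII, pages 45--60. Birkh\"auser, 2016.

\bibitem{IN22}
G. Ivanov and M. Nasz\'odi.
{\it Functional John ellipsoids}.
J. Funct. Anal. 282, 2022. arXiv:2006.09934.

\bibitem{IN23}
G. Ivanov and M. Nasz\'odi.
{\it Functional John and L\"owner conditions for pairs of log-concave functions}.
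Int. Math. Res. Not. IMRN (23): 20613--20669, 2023.

\bibitem{IT}
G. Ivanov and I. Tsiutsiurupa.
{\it Functional L\"owner ellipsoids}.
J. Geom. Anal. 31: 11493--11528, 2021. arXiv:2008.09543.

\bibitem{John}
F. John.
{\it Extremum problems with inequalities as subsidiary conditions}.
In Studies and Essays Presented to R. Courant on his 60th Birthday, pages 187--204.
Interscience, New York, 1948.

\bibitem{LSW}
B. Li, C. Sch\"utt and E. M. Werner.
{\it The L\"owner function of a log-concave function}.
J. Geom. Anal. 31: 423--456, 2021. arXiv:1904.01211.

\bibitem{LYZ04}
E. Lutwak, D. Yang and G. Zhang.
{\it Volume inequalities for subspaces of $L_p$}.
J. Differential Geom. 68: 159--184, 2004.

\bibitem{LYZ07}
E. Lutwak, D. Yang and G. Zhang.
{\it Volume inequalities for isotropic measures}.
Amer. J. Math. 129: 1711--1723, 2007.

\bibitem{Prekopa}
A. Pr\'ekopa.
{\it On logarithmic concave measures and functions}.
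Acta Sci. Math. (Szeged) 34: 335--343, 1973.

\bibitem{Rock}
R. T. Rockafellar.
{\it Convex analysis}.
Princeton University Press, Princeton, 1970.

\bibitem{Sampford}
M. R. Sampford.
{\it Some inequalities on Mill's ratio and related functions}.
Ann. Math. Statist. 24: 130--132, 1953.

\end{thebibliography}

\end{document}
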